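\documentclass[prd,aps,preprint,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Sign of the Polarized Gluon Distribution $\Delta g(x)$ in Quark Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the polarized gluon distribution generated by quark color
currents at order $\alpha_s$ is positive. Chen and Ji found it numerically to be
positive at all $x$ in two quark models, and suggested that this is generic. We
prove positivity, state by state, for all non-relativistic SU(6) models with
spin-independent forces. For Dirac quarks in a confining central field, we prove
that it cannot hold at all $x$ and all cut-offs. There $\Delta g(x)$ contains a
term in $\ln(1/x)$, and the Gerasimov-Drell-Hearn sum rule makes its
coefficient, averaged over the cut-off, equal to minus the squared quark
magnetic moment, up to a positive factor. In the MIT bag we obtain the
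coefficient in closed form and show that it is negative for every cut-off
between 0.2 and 1 GeV. With the intermediate states of Chen and Ji,
$\Delta g(x)\simeq-0.18\,\alpha_s\ln(1/x)$ as $x\to0$, so the bag distribution is
not positive at all $x$.
\end{abstract}

\maketitle

How much of the proton's spin is carried by gluons has been a central question
of QCD since the EMC experiment \cite{EMC}. Data from RHIC now favor a positive
$\Delta g(x)$ for $x\gtrsim0.05$ \cite{DSSV}, and the negative solutions once
admitted by global fits are disfavored \cite{negative}. A recent lattice
calculation gives $\Delta G=\int_0^1dx\,\Delta g(x)=0.231(17)(44)$ at
$10~{\rm GeV}^2$ \cite{lattice}. At small $x$, however, even the sign of
$\Delta g(x)$ is poorly known \cite{Nocera}.

It would therefore be useful to know whether the valence structure of the proton
fixes the sign. Chen and Ji \cite{CJ} computed $\Delta g(x)$ from the quark color
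currents of the MIT bag and of a non-relativistic model. They reported that it
is positive at all $x$, and that it rises everywhere as intermediate states are
added. They regarded positivity as a general property of quark models and as a
possible constraint on fits. Their evidence was numerical. Here we decide the
question analytically, in their framework: a static proton, free gluon
propagation, lowest order in $\alpha_s$, and a cut-off on the intermediate
states. Both of their observations turn out to be theorems for a large class of
non-relativistic models. Both fail in the bag, for a reason common to all models
of Dirac quarks in a confining central field.

Earlier model calculations concerned $\Delta G$. Jaffe found that the two-quark
term is negative \cite{Jaffe}, and Barone, Calarco and Drago found a positive
total after adding the one-quark term with its excited states \cite{Barone}.
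Brodsky, Burkardt and Schmidt argued from color coherence for a positive
$\Delta g/g\propto x$ at small $x$ \cite{BBS}. We use two ideas from elsewhere.
The first is to express a gauge-boson distribution through the structure
functions of its source, as Manohar, Nason, Salam and Zanderighi did for the
polarized photon distribution \cite{LUX}. Our Eq.~(\ref{master}) is the analogue
for a static color source. The second is the Gerasimov-Drell-Hearn (GDH) sum rule
\cite{GDH}, which is known to hold for composite systems \cite{BP} and to follow
from a commutator of dipole operators \cite{dipole}. We prove the version that we
need. To our knowledge, its consequence for the sign of $\Delta g(x)$, the
closed-form bag amplitudes, and the non-relativistic positivity theorem are new.

We start from the light-cone correlation of $F^{+i}$ that defines $\Delta g(x)$
\cite{Manohar}, with $v^+=v^0+v^z$ and the proton of mass $M$ at rest and
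polarized along $z$. Removing a gluon with $k^+=\xi=xM$ leaves the quarks in a
level $n$ with excitation energy $\omega=\omega_n\ge0$. Then $k^0=-\omega$, and
with $k=|\bm k|$,
\begin{equation}
 k_z=\xi+\omega,\qquad Q^2=k^2-\omega^2=k_\perp^2+\xi^2+2\xi\omega .
\end{equation}
Let $(\rho,\bm J)$ be the color current, Fourier transformed with
$e^{-i\bm k\cdot\bm r}$. Color indices are summed in all bilinears. The field is
$g_sJ^\mu/Q^2$, so its transverse components in light-cone gauge are
\begin{equation}
 A_i=\frac{g_s{\cal F}_i}{\xi Q^2},\qquad {\cal F}_i=\xi J_i-k_i(\rho+J_z).
\end{equation}
The number of gluons of helicity $\pm1$ per $d\xi\,d^2k_\perp$ is
$2\xi|(A_x\mp iA_y)/\sqrt2|^2/(2\pi)^3$. With $\Pi_n$ the projector on the level
$n$, the difference is
\begin{equation}
 \Delta g(x)=\frac{2\alpha_sM}{\pi^2\xi}\sum_n\int\frac{d^2k_\perp}{Q^4}\,
 {\rm Im}\,\langle P|{\cal F}_x^\dagger\,\Pi_n\,{\cal F}_y|P\rangle .
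 \label{start}
\end{equation}
This is the quantity defined by Eqs.~(2)--(4) of Ref.~\cite{CJ}.

Symmetry reduces the matrix element to two functions. Take
$\hat{\bm k}=(\sin\theta,0,\cos\theta)$, $\bm e_1=(\cos\theta,0,-\sin\theta)$ and
$\bm e_2=\hat{\bm y}$. Current conservation, $\bm k\cdot\bm J=-\omega\rho$,
eliminates the longitudinal current and gives
\begin{equation}
 {\cal F}_x=(k-\omega\cos\theta)J_1-\frac{Q^2}{k}\sin\theta\,\rho,\qquad
 {\cal F}_y=\xi J_2 .
\end{equation}
Expectation values are at most linear in the proton's polarization vector
$\bm s$. Reflection in the $xz$ plane and rotation by $\pi$ about $\bm k$ leave
only
\begin{equation}
 {\rm Im}\langle J_1^\dagger\Pi_nJ_2\rangle=(\bm s\cdot\hat{\bm k})\,T_n(k),\qquad
 {\rm Im}\langle \rho^\dagger\Pi_nJ_2\rangle=(\bm s\cdot\bm e_1)\,L_n(k).
 \label{TL}
\end{equation}
Setting $\bm s=\hat{\bm z}$, $\cos\theta=(\xi+\omega)/k$ and
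$d^2k_\perp=2\pi k\,dk$, we obtain
\begin{equation}
 \Delta g(x)=\frac{4\alpha_sM}{\pi}\sum_n\int_{\xi+\omega}^\infty dk
 \left[\frac{(\xi+\omega)(Q^2-\xi\omega)}{kQ^4}\,T_n(k)
 +\frac{k_\perp^2}{k^2Q^2}\,L_n(k)\right].
 \label{master}
\end{equation}
Both kernels are non-negative, since $Q^2-\xi\omega=k_\perp^2+\xi^2+\xi\omega$.

Consider first independent Dirac quarks with Hamiltonian
\begin{equation}
 h=\bm\alpha\cdot\bm p+\beta V_s(r)+V_v(r),
\end{equation}
either in a spherical MIT bag or in all space. The potentials are real and
locally bounded. We assume confinement in the sense that $h$ has a compact
resolvent and its eigenfunctions $\psi_n$ have finite r.m.s.\ radii. The three
valence quarks occupy an $s_{1/2}$ doublet $\psi_0$ of energy $\epsilon_0$ and
magnetic moment $\mu\ne0$ per unit charge. The levels below it form the Dirac
sea. We write $\omega_n=\epsilon_n-\epsilon_0$.

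The elastic level does not contribute as $x\to0$. Its charge amplitude is
proportional to the total color charge and vanishes, so $L_0=0$. This is the
cancellation between one-body and two-body terms noted in Ref.~\cite{CJ}. The
remaining function $T_0$ is bounded and is $O(k^2)$ at small $k$. It contributes
$\xi\int_\xi^\infty dk\,T_0/k^3=O(\xi\ln\xi)$ to the sum in Eq.~(\ref{master}).

A transition to an empty level is a one-body process. Since the quark
polarizations add up to that of the proton, $T_n$ is $C_F=4/3$ times its value
for one polarized quark. For a real gluon, $T_n(\omega_n)=C_Ft_n$, where
\begin{equation}
 t_n=\sum_m{\rm Im}\,(j_x^*j_y)=\frac14\sum_m\left(|j_-|^2-|j_+|^2\right),\qquad
 \bm j=\int d^3r\,\psi_{nm}^\dagger\,\bm\alpha\,e^{-i\omega_nz}\,\psi_{0\uparrow}.
 \label{tn}
\end{equation}
Here $j_\pm=j_x\pm ij_y$, and $m$ labels the states of the level. A valence quark
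also blocks transitions from the sea into its own state. After the vacuum is
subtracted, a sea level therefore contributes minus the response for $n\to0$, at
excitation energy $|\omega_n|$. The real-gluon amplitude for that transition is
$\bm j^*$, which reverses the sign again. Thus $T_n(|\omega_n|)=C_Ft_n$ for the
sea as well. These terms are not discussed in Ref.~\cite{CJ}, and we shall treat
the bag both with and without them.

Each inelastic level produces a logarithm at small $x$. The functions $T_n$ and
$L_n$ are bounded, and they are Lipschitz in $k$ because $\psi_0$ has a finite
radius. The $L_n$ term in Eq.~(\ref{master}) stays bounded as $\xi\to0$, since
$k_\perp^2\le Q^2$. So does the term with $-\xi\omega$ in its numerator, since
$\int dk/(kQ^4)\le1/(4\xi\omega^3)$. In the remaining term we may replace
$T_n(k)$ by $T_n(\omega)$ with a bounded error, and
\begin{equation}
 \int_{\xi+\omega}^\infty\frac{dk}{kQ^2}
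 =\frac1{2\omega^2}\ln\frac{(\xi+\omega)^2}{\xi(\xi+2\omega)} .
\end{equation}
For any finite set of intermediate levels, it follows that as $x\to0$
\begin{equation}
 \Delta g(x)=\frac{2\alpha_sC_F}{\pi}\,M\,{\cal C}\,\ln\frac1x+O(1),\qquad
 {\cal C}=\sum_{n\ne0}\frac{t_n}{|\omega_n|}.
 \label{smallx}
\end{equation}
We write ${\cal C}(\Lambda)$ when the set is $|\omega_n|\le\Lambda$. If
${\cal C}<0$, then $\Delta g(x)$ is negative at all sufficiently small $x$.

In the massless MIT bag \cite{bag}, every $t_n$ can be found in elementary
functions. Set the radius $R=1$, and write the upper and lower components of a
state of energy $\epsilon$ as $G\,\Omega_{\kappa m}/r$ and
$iF\,\bm\sigma\cdot\hat{\bm r}\,\Omega_{\kappa m}/r$. Then
\begin{equation}
 G'=-\frac\kappa rG-\epsilon F,\qquad F'=\frac\kappa rF+\epsilon G,\qquad G(1)=F(1).
 \label{radial}
\end{equation}
With $\hat\jmath_l(y)=yj_l(y)$, the regular solution is
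$(G,F)\propto(\hat\jmath_l(\epsilon r),\pm\hat\jmath_{l\pm1}(\epsilon r))$. The
upper sign is for $\kappa=-l-1$ and the lower for $\kappa=l$. The identity
\begin{equation}
 \left[r(G^2+F^2)+2\kappa GF/\epsilon\right]'=G^2+F^2
 \label{norm}
\end{equation}
fixes $G(1)^2=\epsilon/[2(\epsilon+\kappa)]$. The ground state has $\kappa=-1$ and
$\epsilon_0=b=2.04279$. Its radial functions are $rg_0$ and $rf_0$, with
\begin{equation}
 g_0=N\frac{\sin br}{br},\qquad g_0'=-bf_0,\qquad f_0'=bg_0-\frac{2f_0}r .
\end{equation}
For the gluon we introduce $K=\hat\jmath_l(\omega r)$ and
$\bar K=\pm\hat\jmath_{l\pm1}(\omega r)$, where $\omega=\epsilon-b$ may have
either sign. This pair obeys the differential equations (\ref{radial}) with
$\epsilon$ replaced by $\omega$.

The Pauli algebra gives, with $\chi_{\uparrow,\downarrow}$ the spinors divided by
$\sqrt{4\pi}$,
\begin{equation}
 \psi^\dagger\alpha_+\psi_{0\uparrow}=\frac{2i}r\,Gf_0\,\Omega^\dagger\hat r_+\chi_\uparrow,
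 \qquad
 \psi^\dagger\alpha_-\psi_{0\uparrow}=\frac{2i}r\,\Omega^\dagger
 \left[Gf_0\,\hat r_z-Fg_0\,\bm\sigma\cdot\hat{\bm r}\right]\chi_\downarrow .
\end{equation}
Now expand $e^{-i\omega z}$ in partial waves. The projections of
$e^{-i\omega z}\hat r_z\chi_\downarrow$ and
$e^{-i\omega z}\bm\sigma\cdot\hat{\bm r}\chi_\downarrow$ on $\Omega_{\kappa,-1/2}$
are $\sqrt{|\kappa|}\,j_l'(\omega r)$ and $\sqrt{|\kappa|}\,\bar K/(\omega r)$,
with a common phase. The projection of $e^{-i\omega z}\hat r_+\chi_\uparrow$ on
$\Omega_{\kappa,3/2}$ is a phase times
$\sqrt{|\kappa|(\kappa^2-1)}\,j_l(\omega r)/(\omega r)$. Using
$rj_l'(\omega r)=-\bar K/\omega-(\kappa+1)K/(\omega^2r)$, we find
\begin{gather}
 t=|\kappa|\left[I_1^2-(\kappa^2-1)I_2^2\right],\\
 I_2=\frac1{\omega^2}\int_0^1\frac{dr}r\,GKf_0,\qquad
 I_1=-(\kappa+1)I_2-\frac1\omega\int_0^1dr\,(Gf_0+Fg_0)\bar K .
\end{gather}
Because $\epsilon=b+\omega$, both integrands are total derivatives. Define
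\begin{equation}
 Z=\frac Nb\left[(GK+F\bar K)\sin br+(G\bar K-FK)\cos br\right].
\end{equation}
The radial equations give $Z'=-2\kappa g_0(GK-F\bar K)$, and then
\begin{align}
 (Gf_0+Fg_0)\bar K&=-\frac1b\left[G\bar Kg_0+\frac{\omega}{2\kappa}Z\right]',\\
 2\kappa(\kappa+1)\,b\,\frac{GKf_0}r&=
 \left[\epsilon\omega Z+\kappa g_0(\epsilon FK+\omega G\bar K)-\kappa bf_0GK\right]' .
\end{align}
The brackets vanish at the origin. At $r=1$ we have $F=G$, $f_0=g_0$ and
$N\cos b=(1-b)g_0$. Let $X=K(1)+\bar K(1)$ and $Y=K(1)-\bar K(1)$, so that
$Z(1)=G(1)g_0(1)[X+(b-1)Y/b]$, and put
\begin{equation}
 B_1=bX+(b-1+\kappa)Y,\qquad B_2=(\epsilon+\kappa)X+\frac{\epsilon(b-1)}b\,Y .
\end{equation}
Then $-I_1$ and $(\kappa+1)I_2$ are $B_1$ and $B_2$, each multiplied by
$G(1)g_0(1)/(2\kappa b\omega)$. Inserting the normalizations, we arrive at
\begin{equation}
 t=\frac{\epsilon}{16\,b(b-1)\,|\kappa|(\epsilon+\kappa)\,\omega^2}
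 \left[B_1^2-\frac{\kappa-1}{\kappa+1}B_2^2\right].
 \label{closed}
\end{equation}
The second term is absent for $|\kappa|=1$.

\begin{table}[t]
\caption{All bag levels with $0<|\omega|\le6$, in units $R=1$. The entries follow
from Eq.~(\ref{closed}) by evaluating sines and cosines. The last three rows are
sea levels and are not included in the running sum.}
\label{levels}
\begin{ruledtabular}
\begin{tabular}{lrrrrrr}
level & $\kappa$ & $\epsilon$ & $B_1$ & $B_2$ & $t/|\omega|$ & running sum\\ \hline
$1p_{3/2}$ & $-2$ & $3.2039$ & $0.709$ & $1.071$ & $-0.0733$ & $-0.0733$\\
$1p_{1/2}$ & $1$ & $3.8115$ & $3.068$ & & $0.0395$ & $-0.0338$\\
$1d_{5/2}$ & $-3$ & $4.3273$ & $0.816$ & $1.734$ & $-0.0143$ & $-0.0481$\\
$1d_{3/2}$ & $2$ & $5.1231$ & $5.749$ & $4.470$ & $0.0095$ & $-0.0385$\\
$2s_{1/2}$ & $-1$ & $5.3960$ & $1.392$ & & $0.0019$ & $-0.0367$\\
$1f_{7/2}$ & $-4$ & $5.4295$ & $0.787$ & $2.300$ & $-0.0059$ & $-0.0426$\\
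$1f_{5/2}$ & $3$ & $6.3711$ & $8.400$ & $6.763$ & $0.0039$ & $-0.0387$\\
$1g_{9/2}$ & $-5$ & $6.5179$ & $0.696$ & $2.811$ & $-0.0032$ & $-0.0418$\\
$2p_{3/2}$ & $-2$ & $6.7578$ & $2.357$ & $-0.633$ & $0.0009$ & $-0.0410$\\
$2p_{1/2}$ & $1$ & $7.0020$ & $-1.797$ & & $0.0007$ & $-0.0403$\\
$1g_{7/2}$ & $4$ & $7.5813$ & $11.044$ & $9.116$ & $0.0020$ & $-0.0383$\\
$1h_{11/2}$ & $-6$ & $7.5963$ & $0.571$ & $3.282$ & $-0.0020$ & $-0.0403$\\ \hline
sea & $1$ & $-2.0428$ & $1.587$ & & $0.0021$ & \\
sea & $2$ & $-3.2039$ & $-3.092$ & $1.641$ & $0.0023$ & \\
sea & $-1$ & $-3.8115$ & $-1.094$ & & $0.0001$ & \\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{levels} lists the result for the low-lying levels. The $1p_{3/2}$ term
is negative and outweighs all the others. With or without the sea,
\begin{equation}
 {\cal C}(\Lambda)<-0.033\,R\qquad\mbox{for}\qquad 1.17\le\Lambda R\le6 .
 \label{bagneg}
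\end{equation}
For the radius $R=1.18$ fm used in Ref.~\cite{CJ}, this covers all cut-offs from
0.2 to 1.0 GeV. The final curve of that paper contains two $s$ levels and the
$p$, $d$ and $f$ waves, at a cut-off near 1 GeV. This matches the ground level
together with the first seven rows, for which ${\cal C}=-0.0387R$. With
$MR=5.6$, Eq.~(\ref{smallx}) becomes
\begin{equation}
 \Delta g(x)\simeq-0.18\,\alpha_s\ln\frac1x,\qquad x\to0 .
\end{equation}
The bag distribution therefore tends to $-\infty$. The $s$ waves alone have
${\cal C}>0$, so it is also not true that adding states raises $\Delta g(x)$
everywhere.

Reference~\cite{CJ} does not specify the radial excitations kept in the higher
waves, but the conclusion does not depend on them. To bound the levels with
$l\le3$ and $\omega>6$, let $\eta=\kappa/\omega$ and apply Eq.~(\ref{norm}) to
$(K,\bar K)$:
\begin{equation}
 \frac{1+\eta}2X^2+\frac{1-\eta}2Y^2=\int_0^1dr\,(K^2+\bar K^2)
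 =1-\sum_{i=0}^{|\kappa|-1}(2i+1)j_i^2(\omega)\le1 .
\end{equation}
The second equality is immediate for $|\kappa|=1$, and follows by induction from
$\hat\jmath_{i-1}^2-\hat\jmath_{i+1}^2=(2i+1)(\hat\jmath_i^2/y)'$. The Schwarz
inequality now gives
\begin{equation}
 B_1^2\le\frac{2b^2}{1+\eta}+\frac{2(b-1+\kappa)^2}{1-\eta}.
\end{equation}
Drop the negative term in Eq.~(\ref{closed}) and use $\omega>6$, $\epsilon>8$.
Then $t/\omega\le c_\kappa/[16b(b-1)\omega^3]$, where
\begin{equation}
 c_\kappa=11.5,\ 18.4,\ 9.6,\ 18.1,\ 13.0,\ 24.6,\ 21.3\quad\mbox{for}\quad
 \kappa=-1,\ 1,\ -2,\ 2,\ -3,\ 3,\ -4 .
\end{equation}
The polar angle $\vartheta(y)$ of the vector
$(\hat\jmath_l(y),\pm\hat\jmath_{l\pm1}(y))$ obeys
$\vartheta'=1+(\kappa/y)\sin2\vartheta$, which lies between $1/2$ and $3/2$ here.
Eigenvalues occur at $\vartheta=\pi/4$ modulo $\pi$, so those of a given $\kappa$
are more than 2 apart. Hence
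$\sum\omega^{-3}\le\sum_{i\ge0}(6+2i)^{-3}<0.00964$ for each $\kappa$. For
$l\le1$, $2$ and $3$, all these levels together add less than $0.012$, $0.020$ and
$0.033$ to ${\cal C}$. The corresponding positive-energy rows of the table sum to
$-0.030$, $-0.035$ and $-0.037$, and the $2s$ and $2p$ rows among them are
positive. Thus ${\cal C}<0$ for each of the $p$, $d$ and $f$ truncations of
Ref.~\cite{CJ}, with any finite number of radial excitations.

The negative sign is not an accident of the bag. We now derive a sum rule for the
general Hamiltonian $h$, using its eigenfunctions on the null plane. Let
$\Gamma=1+\alpha_z$, which is twice a projector, and
\begin{equation}
 u_n=\Gamma^{1/2}e^{i\epsilon_nz}\psi_n .
\end{equation}
We first show that the $u_n$ form an orthonormal basis of the square-integrable
spinors with $\alpha_z=1$. A constant shift of $V_v$ multiplies all $u_n$ by the
same phase, so we may assume that $h$ is invertible. The operator
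${\cal K}=\Gamma^{1/2}h^{-1}\Gamma^{1/2}$ is then compact and self-adjoint on this
space. With $\phi=e^{i\epsilon z}\psi$, the equation $h\psi=\epsilon\psi$ reads
$h\phi=\epsilon\Gamma\phi$, and hence ${\cal K}u_n=u_n/\epsilon_n$. Conversely, if
${\cal K}u=u/\epsilon$, then $\phi=\epsilon h^{-1}\Gamma^{1/2}u$ solves that
equation and $\Gamma^{1/2}\phi=u$. Different levels are thus orthogonal. Within a
level the $u_n$ are orthonormal, because $\alpha_z=i[h,z]$ has no matrix elements
there.

It remains to show that ${\cal K}$ has no zero mode. If ${\cal K}u=0$, then
$\phi=h^{-1}\Gamma^{1/2}u$ has $\alpha_z=-1$, whereas $h\phi$ has $\alpha_z=1$.
Since $\alpha_x$, $\alpha_y$ and $\beta$ anticommute with $\alpha_z$, the
$\alpha_z=-1$ part of $h\phi$ is $(i\partial_z+V_v)\phi$, and it must vanish. So
$|\phi|$ is independent of $z$. In all space this forces $\phi=0$. In the bag,
the boundary condition requires
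$0=\phi^\dagger\bm\alpha\cdot\hat{\bm r}\,\phi=-\hat r_z|\phi|^2$ on the surface,
and again $\phi=0$. Hence $u=0$, and the basis is complete.

Now consider the transverse dipole matrix elements
\begin{equation}
 D_i=\langle u_{nm}|r_i|u_{0\uparrow}\rangle
 =\int d^3r\,\psi_{nm}^\dagger(1+\alpha_z)\,r_i\,e^{-i\omega_nz}\psi_{0\uparrow},
 \qquad i=x,y .
\end{equation}
Taking the matrix element of $[h,f]=-i\bm\alpha\cdot\nabla f$ with
$f=r_ie^{-i\omega_nz}$ gives $\omega_nD_i=-ij_i$. An inelastic level therefore has
$\sum_m{\rm Im}(D_x^*D_y)=t_n/\omega_n^2$. Within the ground doublet, $r_i$ has no
matrix elements by parity, and $r_i\alpha_l$ acts as
$\mu\,\epsilon_{ilk}\sigma_k$. Thus $D_x=-\mu\sigma_y$ and $D_y=\mu\sigma_x$, and
the doublet contributes $+\mu^2$. By completeness, the sum over all levels is
${\rm Im}\langle u_{0\uparrow}|r_xr_y|u_{0\uparrow}\rangle=0$. We obtain the GDH
sum rule in the form
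\begin{equation}
 \sum_{n\ne0}\frac{t_n}{\omega_n^2}=-\mu^2 ,
 \label{gdh}
\end{equation}
where the sea is included. The series converges absolutely by the Schwarz
inequality. We may therefore integrate ${\cal C}(\Lambda)$ term by term, with the
result
\begin{equation}
 \int_0^\infty\frac{d\Lambda}{\Lambda^2}\,{\cal C}(\Lambda)=-\mu^2 .
 \label{average}
\end{equation}
Since ${\cal C}$ vanishes below the smallest excitation energy $\omega_{\min}$,
there are cut-offs at which ${\cal C}(\Lambda)\le-\mu^2\omega_{\min}$. At these
cut-offs $\Delta g(x)\to-\infty$ as $x\to0$. \emph{No model of this class, for any
quark mass or potential, has $\Delta g(x)\ge0$ at all $x$ and all cut-offs.}
Smoothing the cut-off does not help. A weight $w(|\omega_n|/\Lambda)\ge0$ of
compact support only multiplies the right side of Eq.~(\ref{average}) by
$\int_0^\infty w(y)\,dy$.

The sum rule also provides an independent check of Table~\ref{levels}. In the bag,
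$\mu=(4b-3)/[12b(b-1)]$ and $\mu^2=0.0409$. The fifteen listed levels give
$-0.0436$ for the left side of Eq.~(\ref{gdh}). Moreover, completeness requires
each of the sums $\frac14\sum|D_x\mp iD_y|^2$ to equal
$\langle r^2\rangle/6=0.0886$. The ground doublet and the listed levels supply
$0.0828$ and $0.0855$, respectively.

The non-relativistic quark model behaves differently. Let the three-quark
Hamiltonian be any rotation- and parity-invariant operator on positions and
colors, independent of spin and flavor. Three-body and color-dependent forces
are allowed. Let the proton be the SU(6) spin-flavor state times a color-singlet
wave function $\varphi$ of zero orbital angular momentum, at the bottom of the
spectrum. We take
\begin{equation}
 \rho^a=\sum_{i=1}^3\rho_i^a,\qquad \rho_i^a=\frac{\lambda_i^a}2\,e^{-i\bm k\cdot\bm r_i},
 \qquad
 \bm J^a=\bm J^a_{\rm orb}+i\mu\sum_{i=1}^3\bm k\times\bm\sigma_i\,\rho_i^a ,
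\end{equation}
with $\mu>0$. Here $\bm J_{\rm orb}$ is any spin-independent vector operator that
makes the current conserved. It contains the convection current and any exchange
currents required by the forces.

The spin part of the current has components
$J_1=-i\mu k\sum_i(\bm\sigma_i\cdot\bm e_2)\rho_i$ and
$J_2=i\mu k\sum_i(\bm\sigma_i\cdot\bm e_1)\rho_i$, and $\Pi_n$ commutes with the
spins. In the SU(6) state $\langle\bm\sigma_i\rangle=\bm s/3$. Also
$\langle\sigma_i^p\sigma_j^q\rangle\propto\delta^{pq}$ for $i\ne j$, because a term
$\epsilon^{pqr}s^r$ would be odd under exchange of the two quarks. Terms with no
spin operator are independent of $\bm s$ and do not enter Eq.~(\ref{TL}). To
extract $T_n$, choose $\bm s=\hat{\bm k}$. The interference of $\bm J_{\rm orb}$
with the spin current then vanishes, and of the spin-spin terms only those with
$i=j$ survive. For $L_n$, only the spin part of $J_2$ contributes. We find
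\begin{equation}
 T_n=\frac{\mu^2k^2}3\sum_{a,i}\big\|\Pi_n\rho_i^a\varphi\big\|^2,\qquad
 L_n=\frac{\mu k}3\sum_a\big\|\Pi_n\rho^a\varphi\big\|^2 .
 \label{NR}
\end{equation}
The one-body and two-body terms have combined into squares, and $\bm J_{\rm orb}$
has dropped out. Together with Eq.~(\ref{master}), this proves that \emph{in every
such model each level contributes non-negatively to $\Delta g(x)$, at every $x$
and every $k_\perp$.} Hence $\Delta g(x)\ge0$ for every cut-off, and it cannot
decrease at any $x$ when states are added. If $\varphi$ decays exponentially,
$T_n$ is analytic in $k$. The inequality is then strict at all $x$ as soon as one
retained level has $T_n\not\equiv0$.

There is no conflict between the two results. The Pauli current gives $T_n\ge0$
for all levels, and so violates the GDH sum rule. Relativistic spin-orbit terms
are needed to restore the sum rule \cite{BP}, and the Dirac equation contains
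them. Positivity at all $x$ and all cut-offs is thus a property of the
non-relativistic approximation.

The integral over $x$ can also be done in general. At fixed $k$ we have
$d\xi=k\,d\cos\theta$, with $v\le\cos\theta\le1$ and $v=\omega_n/k$. Including the
tail at $x>1$ that any static model has, Eq.~(\ref{master}) gives
\begin{equation}
 \Delta G=\frac{4\alpha_s}\pi\sum_n\int_{\omega_n}^\infty\frac{dk}k
 \left[\frac{3+4v+2v^2}{6(1+v)^2}\,T_n+\frac{(1-v)(2+v)}{3(1+v)}\,L_n\right].
\end{equation}
This allows a check of our sign and normalization. A free quark at rest, with
mass $m$ and final energy $E$, has $\omega=E-m$ and $T=C_F(E-m)/2E$. At large $k$
we have $v\to1$, $T\to C_F/2$ and $k\propto Q^2$. Thus
$d\Delta G/d\ln Q^2=3\alpha_sC_F/4\pi$, which is the Altarelli-Parisi value
\cite{AP}. The logarithm in Eq.~(\ref{smallx}) is integrable, so a negative tail
at small $x$ is compatible with the positive $\Delta G$ of
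Refs.~\cite{CJ,lattice}.

In summary, the positivity of $\Delta g(x)$ at order $\alpha_s$ is a theorem for
non-relativistic SU(6) models with spin-independent forces. For confined Dirac
quarks, the GDH sum rule rules it out as a cut-off-independent property, and in
the MIT bag it fails at every cut-off from 0.2 to 1 GeV. Where the bag
distribution is positive at moderate $x$, as found in Ref.~\cite{CJ}, it must
have a node at smaller $x$. We have not located this node, which depends on the
constant term in Eq.~(\ref{smallx}). Nor do these results fix the sign in QCD,
where evolution and the double logarithms of higher orders \cite{BER} also
matter. They do show that quark models give no ground for imposing
$\Delta g(x)\ge0$ at small $x$ in a fit.

\begin{thebibliography}{99}
\bibitem{EMC} J. Ashman {\it et al.}, Phys. Lett. B {\bf 206}, 364 (1988).
\bibitem{DSSV} D. de Florian, R. Sassot, M. Stratmann and W. Vogelsang,
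Phys. Rev. Lett. {\bf 113}, 012001 (2014).
\bibitem{negative} D. de Florian, S. Forte and W. Vogelsang, arXiv:2401.10814;
N. T. Hunt-Smith {\it et al.}, Phys. Rev. Lett. {\bf 133}, 161901 (2024).
\bibitem{lattice} D.-J. Zhao {\it et al.}, arXiv:2512.24315.
\bibitem{Nocera} E. R. Nocera, arXiv:2607.24613.
\bibitem{CJ} P. Chen and X. Ji, arXiv:hep-ph/0612174.
\bibitem{Jaffe} R. L. Jaffe, Phys. Lett. B {\bf 365}, 359 (1996).
\bibitem{Barone} V. Barone, T. Calarco and A. Drago, Phys. Lett. B {\bf 431}, 405 (1998).
\bibitem{BBS} S. J. Brodsky, M. Burkardt and I. Schmidt, Nucl. Phys. B {\bf 441}, 197 (1995).
\bibitem{LUX} A. V. Manohar, P. Nason, G. P. Salam and G. Zanderighi, arXiv:1708.01256.
\bibitem{GDH} S. B. Gerasimov, Sov. J. Nucl. Phys. {\bf 2}, 430 (1966);
S. D. Drell and A. C. Hearn, Phys. Rev. Lett. {\bf 16}, 908 (1966).
\bibitem{BP} S. J. Brodsky and J. R. Primack, Ann. Phys. (N.Y.) {\bf 52}, 315 (1969).
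\bibitem{dipole} M. Hosoda and K. Yamamoto, Prog. Theor. Phys. {\bf 36}, 425 (1966).
For a review, including the light-cone derivation, see R. Pantf\"order,
arXiv:hep-ph/9805434.
\bibitem{Manohar} A. V. Manohar, Phys. Rev. Lett. {\bf 66}, 289 (1991).
\bibitem{bag} A. Chodos, R. L. Jaffe, K. Johnson and C. B. Thorn,
Phys. Rev. D {\bf 10}, 2599 (1974).
\bibitem{AP} G. Altarelli and G. Parisi, Nucl. Phys. B {\bf 126}, 298 (1977).
\bibitem{BER} J. Bartels, B. I. Ermolaev and M. G. Ryskin, Z. Phys. C {\bf 72}, 627 (1996).
\end{thebibliography}

\end{document}
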